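\documentclass{amsart}
\usepackage{amssymb,amsmath,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Perfect powers with few nonzero digits, uniformly in the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify effectively the perfect powers with at most $k$ nonzero base-$q$ digits, for every $k$ and every $q$. Each one is a specialization of a polynomial identity whose size is bounded in terms of $k$ alone. In particular, the number of nonzero digits of $y^d$ bounds the number of nonzero signed digits of $y$, independently of $q$ and $d$. We also show that, with finitely many exceptions over all bases together, a square $C+Mq^m+Nq^n$ with digits $C,M,N$ comes from the square of a binomial or has $n\le 17$. The main Diophantine input is the $abc$ inequality for algebraic numbers of bounded degree, from a recent preprint of OpenAI. We apply it at the roots of a polynomial built from the digits.
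\end{abstract}

\maketitle

\section{Introduction}

For integers $q\ge2$ and $n\ge1$, write $N_q(n)$ for the number of nonzero base-$q$ digits of $n$. Write $W_q(n)$ for the least number of terms in a representation $n=\sum c_iq^{m_i}$ with integers $|c_i|<q$ and $m_i\ge0$, so that $W_q(n)\le N_q(n)$. One produces perfect powers for which these quantities are small by substituting powers of $q$ into a power of a polynomial. The question is how much else there is.

For polynomials, R\'enyi and Erd\H os conjectured, and Schinzel \cite{Sc} proved, that the number of terms of $g$ is bounded in terms of the number of terms of $g^2$. For integers, progress has come one digit at a time. Corvaja and Zannier \cite{CZ1} showed that, in a fixed base, all but finitely many squares with three nonzero digits come from polynomial identities. They later proved that only finitely many odd perfect powers have exactly four nonzero binary digits \cite{CZ2}; see \cite{WX} for another treatment and \cite{DNR} for a more general equation with four terms. These results depend on the Subspace Theorem and are ineffective. Complete lists of the squares with three nonzero digits were found by Szalay \cite{Sz} for $q=2$, by Bennett \cite{Be} for $q=3$, and by Bennett and Scheerer \cite{BS} for $q\in\{2,3,4,5,8,16\}$. Linear forms in logarithms deal with large exponents when there are at most five nonzero digits \cite{BB,BBM,DNR}.

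In this paper we allow any number of digits, any base and any exponent. We rely on the $abc$ inequality for algebraic numbers of bounded degree, stated as Theorem \ref{abc} below. It is the simplest case of the effective form of Vojta's inequality in the preprint \cite{OAI}. That preprint is very recent and we have not checked its proof. A reader who prefers may regard Theorem \ref{abc} as a hypothesis throughout.

\begin{theorem}\label{digits}
For each $k\ge2$ there is an effectively computable $J=J(k)$ such that the following hold for all integers $q\ge2$, $d\ge2$ and $y\ge1$.
\begin{enumerate}
\item[(i)] If $W_q(y^d)\le k$, then $W_q(y)\le J$.
\item[(ii)] If $N_q(y^d)\le k\le d$ and $q\nmid y^d$, then $y^d<q^J$.
\item[(iii)] Given $q$ and $k$, one can determine all perfect powers that are not divisible by $q$ and have at most $k$ nonzero digits. They form finitely many families. In each family the nonzero digits are fixed, and the vector of their positions runs through those vectors in a coset of a lattice which are increasing and start with $0$.
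\end{enumerate}
\end{theorem}

Part (i) is the analogue of Schinzel's theorem for integers. In part (iii) the lattice may be zero, so a family may consist of one number. This part makes the theorem of \cite{CZ2} effective.

Bennett and Scheerer study the sets
$$
B_{k,j}(q)=\{y\in\mathbb N : q\nmid y,\ N_q(y^2)=k,\ N_q(y)=j\},\qquad B_k(q)=\bigcup_{j\ge k}B_{k,j}(q).
$$
They note that the finiteness of $B_k(q)$ for $k\ge4$ was unsettled apart from $B_4(2)$. They also speculate that, for prime $q$, the sets $B_{3,j}(q)$ with $j\ge5$ contain nothing but $35864\in B_{3,5}(11)$. We know of no earlier result bounding $j$ independently of $q$.

\begin{theorem}\label{four}
There is an effectively computable absolute constant $J_0$ such that, for every $q\ge2$, each element of $B_3(q)\cup B_4(q)$ is less than $q^{J_0}$. In particular, $B_{3,j}(q)$ and $B_{4,j}(q)$ are empty for all $q$ once $j>J_0$.
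\end{theorem}

This cannot be extended to five digits. Take $x=q^b$ in the identity
$$
(1+2x-2x^2+4x^3+4x^4)^2=1+4x+28x^4+32x^7+16x^8,
$$
which goes back to R\'enyi. For every $q\ge33$ and $b\ge1$, we obtain an element of $B_{5,b+4}(q)$. For three digits we can give small numerical bounds.

\begin{theorem}\label{three}
Apart from a finite, effectively computable set, every solution in positive integers $(q,Y,C,M,N,m,n)$ of
\begin{equation}\label{eq3}
Y^2=C+Mq^m+Nq^n,\qquad C,M,N<q,\quad m<n,
\end{equation}
satisfies either $M^2q^{2m}=4CNq^n$, or
$$
|n-2m|\le5\quad\text{and}\quad\min\{m,n-m\}\le6 .
$$
In the latter case $n\le17$. Hence $B_{3,j}(q)$ is empty for $j\ge10$ and all sufficiently large squarefree $q$.
\end{theorem}

The main theorem of \cite{BS} gives $m\le3$ outside the binomial family, but requires $q$ to be prime and $C$ to be a square.

Mahler conjectured that, in a base $q\ge5$, only finitely many squares prime to $q$ have all their digits equal to $0$ or $1$ (see \cite{Er}). When the number of ones is bounded and the base is large, we can say more.

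\begin{theorem}\label{ones}
For each $k\ge3$ there is an effectively computable $q_0(k)$ such that, if $q>q_0(k)$, no integer $1+q^{m_2}+\dots+q^{m_k}$ with $0<m_2<\dots<m_k$ is a perfect power.
\end{theorem}

For $k=3$, Bennett and Bugeaud \cite{BB} found all such powers whose exponent is prime to $\varphi(q)$.

All four theorems rest on the following general result.

\begin{theorem}\label{main}
Let $k\ge2$ and $A=100^k$. There is an effectively computable $\kappa=\kappa(k)$ with the following property. Suppose that
\begin{equation}\label{eq}
c_0y^d=c_1q^{m_1}+\dots+c_kq^{m_k}\ne0,
\end{equation}
where $y\in\Q$ and $q,d,c_i,m_i$ are integers with $q,d\ge2$ and $|c_0|,\dots,|c_k|\le H$. Then, for some $r$ with $0\le r\le k$, there are integers $a_{ij},b_i,e_j$ with
\begin{equation}\label{bounds}
m_i=b_i+\sum_{j=1}^ra_{ij}e_j,\qquad |a_{ij}|\le A,\qquad q^{|b_i|}\le\kappa\,(qH)^{A^5},
\end{equation}
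and an identity
\begin{equation}\label{ident}
\sum_{i=1}^kc_iq^{b_i}X_1^{a_{i1}}\cdots X_r^{a_{ir}}=c_0\,U\,G^d
\end{equation}
in $\Q[X_1^{\pm1},\dots,X_r^{\pm1}]$. Here $U=\prod_j(X_j/q^{e_j})^{v_j}$ for certain integers $v_j$, and $y=G(q^{e_1},\dots,q^{e_r})$. Unless $G$ is a monomial, $d\le k-1$.
\end{theorem}

The bound for $|b_i|$ is linear in $\log H$. So the theorem also applies when the nonzero digits fill $k$ blocks which make up a small positive proportion of the expansion.

For a fixed base, a classification of this kind is what the conjectures of Lang and Vojta predict, and one could approach it through the higher-dimensional cases of \cite{OAI}. We use only the projective line, where there are no exceptional subvarieties to analyse. This is why everything in \eqref{bounds} except $\kappa$ is explicit and singly exponential in $k$.

Two classical ideas enter the proof. From Schinzel \cite{Sc} and Schinzel and Zannier \cite{SZ} we take the use of Dirichlet's theorem on the exponents $m_i$. It turns the right-hand side of \eqref{eq} into a value of a polynomial of bounded degree. We then factor this polynomial over number fields, as in Siegel's treatment of hyperelliptic equations. Elkies, Langevin and Granville used $abc$ to study the values of a fixed polynomial (see \cite{Gr}). Our polynomial varies with the solution, and Dirichlet's theorem lowers its height only by raising its degree. We therefore need an estimate in which the exponent of the height does not grow with the degree. This is Proposition \ref{key}.

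\section{The $abc$ inequality in bounded degree}

Let $h$ denote the absolute logarithmic Weil height and $\Delta_K$ the discriminant of a number field $K$. Let $\rad(n)$ be the product of the primes dividing $n$.

\begin{theorem}[\cite{OAI}]\label{abc}
For $D\ge1$ and $\varepsilon>0$ there is an effectively computable $c(D,\varepsilon)$ such that, if $[K:\Q]\le D$ and $\xi\in K\setminus\{0,1\}$, then
\begin{equation}\label{abcineq}
(1-\varepsilon)[K:\Q]\,h(\xi)\le\log|\Delta_K|+\sum_{\mathfrak p}\log\mathrm N\mathfrak p+c(D,\varepsilon).
\end{equation}
The sum is over the prime ideals of $K$ at which $\xi$ or $\xi-1$ is not a unit.
\end{theorem}

This is \cite[Conjecture 2.3]{Vo} for $\mathbb P^1$ and the divisor $\{0,1,\infty\}$, and is a case of \cite[Theorem A]{OAI}. See also the accounts in \cite{Me,ZZ}; the former records an announcement by Alp\"oge as well. The inequality is usually stated for $K=\Q(\xi)$. It passes to extensions of bounded degree, because a prime with ramification index $e$ divides the relative different at least $e-1$ times. The effectivity of $c(D,\varepsilon)$ is needed only for our own claims of effectivity.

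\section{Values of polynomials at powers of the base}

Fix $d\ge2$. We call a nonzero Laurent polynomial over a field a \emph{near power} if it is the product of a constant, a monomial and a $d$th power. For $f\in\Z[Z]$, let $\|f\|$ be the sum of the absolute values of its coefficients. Its Mahler measure satisfies $\mathcal M(f)\le\|f\|$.

\begin{proposition}\label{key}
For each $D\ge1$ there is an effectively computable $\kappa_1(D)\ge1$ with the following property. Let $f\in\Z[Z]$ be nonzero, of degree at most $D$, and let $T$ be a positive power of $q$. Suppose that $f(T)=cq^uy^d$, with $c,u\in\Z$, $c\ne0$ and $y\in\Q$, and that
$$
T>\kappa_1(D)\,q^4c^4\,\|f\|^{21}.
$$
Then $f$ is a near power over $\Q$.
\end{proposition}

\begin{proof}
Since $T>\|f\|$, we have $f(T)\ne0$. Write $f=\gamma Z^v\prod g^{\mu(g)}$, where $\gamma\in\Z$ and the $g$ are pairwise coprime, primitive, irreducible polynomials with $g(0)\ne0$. Let $R$ be the product of those $g$ for which $d\nmid\mu(g)$. We suppose that $n=\deg R\ge1$ and bound $T$. Put $\ell=\log\|f\|$, so that $\log|\gamma|+\log\mathcal M(R)\le\ell$.

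For each $g\mid R$ choose a root $\theta$. Apply Theorem \ref{abc} with $K=\Q(\theta)$, $\xi=T/\theta$ and $\varepsilon=1/4$, and add the resulting inequalities. Since $h(\xi)\ge\log T-h(\theta)$, the left-hand sides total at least $\frac34(n\log T-\ell)$. Each $\Delta_K$ divides $\disc g$, so Mahler's bound for the discriminant gives
$$
\sum_{g\mid R}\log|\Delta_K|\le\log|\disc R|\le(2n-2)\ell+n\log n .
$$
The prime ideals dividing $q$ contribute at most $n\log q$ in all. Those at which $\theta$ is not a unit contribute at most $2\log\mathcal M(R)\le2\ell$. Every other prime ideal that occurs has $\mathfrak p\nmid q$ and $v_{\mathfrak p}(T-\theta)>0$. Let $w_p$ be the sum of the residue degrees of these remaining ideals above the prime $p$, taken over all $g\mid R$. We claim that
\begin{equation}\label{local}
w_p\le\tfrac12v_p(R(T))+v_p\bigl(c\,\gamma\Res(R,R')\bigr).
\end{equation}

To see this, we may assume $p\nmid q$. Let $\theta_1,\dots,\theta_n$ be the roots of $R$ in $\overline{\Q}_p$, and let $s$ be the number of them with $|T-\theta_i|_p<1$. As $R$ is primitive, $s$ is the multiplicity of $T$ as a root of $R$ modulo $p$, and
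$$
|R(T)|_p=\prod_{i=1}^n\min\{1,|T-\theta_i|_p\}.
$$
An ideal counted in $w_p$, with ramification index $e_{\mathfrak p}$ and residue degree $f_{\mathfrak p}$, accounts for $e_{\mathfrak p}f_{\mathfrak p}$ roots with $|T-\theta_i|_p\le p^{-1/e_{\mathfrak p}}$. Hence
$$
w_p\le\min\{s,\ v_p(R(T))\}.
$$
If $s=0$, there is nothing to prove.

If $s=1$, we may assume $p\nmid c\gamma$. Then $p\mid g(T)$ for exactly one $g\mid R$, and $d\mid v_p(f(T))$. It follows that $d\mid\mu(g)v_p(R(T))$. Since $d\nmid\mu(g)$, we have $v_p(R(T))\ge2$, which gives \eqref{local}.

If $s\ge2$, then $(Z-T)^{s-1}$ divides both $R$ and $R'$ modulo $p$. Their Sylvester matrix thus has corank at least $s-1$ modulo $p$, and so $v_p(\Res(R,R'))\ge s-1\ge s/2$. Now \eqref{local} follows from $w_p\le\frac12v_p(R(T))+\frac12s$.

We have $|R(T)|\le(2T)^n\mathcal M(R)$ and $|\Res(R,R')|\le n^n\mathcal M(R)^{2n-1}$. So \eqref{local} yields
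$$
\sum_pw_p\log p\le\tfrac12(n\log T+\ell)+\log|c|+2n\ell+O_D(1).
$$
Collecting the estimates, we find that
$$
\tfrac14\,n\log T\le n\log q+\log|c|+\left(4n+\tfrac54\right)\ell+O_D(1),
$$
with an effective implied constant. Multiplying by $4/n$ gives
$$
\log T\le4\log q+4\log|c|+21\ell+O_D(1).
$$
This contradicts our hypothesis if $\kappa_1(D)$ is large enough.
\end{proof}

We also need to recognize a near power from its specializations. Write $X=(X_1,\dots,X_r)$, where $r=0$ is allowed.

\begin{lemma}\label{spec}
Let $\Phi\in\Q[X^{\pm1}][Z]$ be nonzero, of degree at most $D$ in $Z$, with all exponents of the $X_j$ in $[-A,A]$. Suppose that $\Phi$, as a polynomial in $Z$ over $\Q(X)$, is not a near power. Then one can compute a nonzero $\Theta\in\Q[X^{\pm1}]$, with all exponents at most $(D+2)A$ in absolute value, which vanishes at every $x\in(\Q^*)^r$ for which $\Phi(x,Z)$ is zero or a near power.
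\end{lemma}

\begin{proof}
After dividing by a power of $Z$, we may assume that $\Phi(X,0)\ne0$. Consider the linear map
$$
g\longmapsto d\,\Phi\,\frac{\partial g}{\partial Z}-g\,\frac{\partial\Phi}{\partial Z}
$$
on polynomials of degree at most $D$ over $\Q(X)$. A nonzero $g$ in its kernel would make $\Phi/g^d$ independent of $Z$. So the map is injective, and its matrix has a nonzero minor of order $D+1$. Let $\Theta$ be the product of this minor and $\Phi(X,0)$. If $\Phi(x,0)\ne0$ and $\Phi(x,Z)$ is a near power, then $\Phi(x,Z)=\gamma g^d$ for a polynomial $g$. This $g$ lies in the kernel of the specialized map, so the minor vanishes at $x$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We write $|\cdot|$ for the maximum norm on $\mathbb R^k$ and take $\kappa=(k^{21}\kappa_1(2A))^{2A}$. Given vectors $\mathbf a_j=(a_{1j},\dots,a_{kj})\in\Z^k$ for $1\le j\le r$, and $\mathbf n\in\Z^k$, put
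$$
F_{\mathbf n}(X)=\sum_{i=1}^kc_iq^{n_i}X_1^{a_{i1}}\cdots X_r^{a_{ir}}.
$$
Replacing $\mathbf n$ by $\mathbf n+\sum t_j\mathbf a_j$ amounts to replacing each $X_j$ by $q^{t_j}X_j$.

Call a list $\mathbf a_1,\dots,\mathbf a_r$ \emph{admissible} if its members are linearly independent, $|\mathbf a_j|\le A$ for all $j$, and $F_{\mathbf m}$ is a near power over $\Q$. The empty list is admissible. Fix an admissible list with $r$ maximal, and let $\Lambda$ be the lattice it generates.

By \eqref{eq} we may write $F_{\mathbf m}=c_0X_1^{v_1}\cdots X_r^{v_r}G_1^d$ with $G_1(1,\dots,1)=y$. Substituting powers of $q$, we see that
\begin{equation}\label{coset}
\sum_ic_iq^{n_i}\in\{c_0q^uz^d : u\in\Z,\ z\in\Q\}\qquad\text{for all }\mathbf n\in\mathbf m+\Lambda .
\end{equation}
Let $\mathbf b=\mathbf m-\sum e_j\mathbf a_j$ be a shortest vector in $\mathbf m+\Lambda$, and put $B=|\mathbf b|$. Then \eqref{ident} holds with $G=G_1(X_1/q^{e_1},\dots,X_r/q^{e_r})$. To prove \eqref{bounds}, we suppose that
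\begin{equation}\label{big}
q^B>\kappa\,(qH)^{A^5}
\end{equation}
and extend our list.

\subsection{Choosing a new direction}
By Dirichlet's theorem, there are an integer $P$ with $1\le P\le A$ and a vector $\mathbf a=(a_1,\dots,a_k)\in\Z^k$ such that
$$
\left|\frac PB\,\mathbf b-\mathbf a\right|\le\frac1{100}.
$$
In particular $|\mathbf a|\le P\le A$. Put $e=\lfloor B/P\rfloor$ and $\mathbf b'=\mathbf b-e\mathbf a$. Then
\begin{equation}\label{rem}
|\mathbf b'|\le\frac B{100P}+P\le\frac{e+1}{100}+A .
\end{equation}
The vector $\mathbf a$ is not in the real span of $\Lambda$. Otherwise $e\mathbf a$ would be within $kA$ of a point of $\Lambda$, and $\mathbf m+\Lambda$ would contain a vector of norm at most $B/100+(k+1)A$. This is less than $B$, since $B>A^5$.

\subsection{Extending the identity}
Consider
$$
\Phi(X,Z)=\sum_{i=1}^kc_iq^{b_i'}X_1^{a_{i1}}\cdots X_r^{a_{ir}}Z^{A+a_i}.
$$
It has degree at most $2A$ in $Z$, and
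\begin{equation}\label{back}
\Phi(X,q^e)=q^{Ae}F_{\mathbf b}(X)\ne0 .
\end{equation}
Let $E=|\mathbf b'|+8kA^3$. For integers $0\le t_1,\dots,t_r\le8A^2$, the polynomial
$$
f(Z)=q^E\,\Phi(q^{t_1},\dots,q^{t_r},Z)
$$
has integer coefficients and satisfies $\|f\|\le kHq^{2E}$. By \eqref{back} and \eqref{coset}, $f(q^e)$ has the form $c_0q^uz^d$. From \eqref{rem} we obtain
$$
\kappa_1(2A)\,q^4c_0^4\,\|f\|^{21}\le k^{21}\kappa_1(2A)\,H^{25}\,q^{340kA^3}\,q^{e/2}.
$$
On the other hand, $e>B/A-1$ and $A\ge700k$, so \eqref{big} gives
$$
q^{e/2}>k^{21}\kappa_1(2A)\,H^{25}\,q^{340kA^3}.
$$
Proposition \ref{key}, with $T=q^e$, now shows that each $f$ is zero or a near power.

A nonzero Laurent polynomial with exponents at most $(2A+2)A$ in absolute value cannot vanish on a grid with $8A^2+1$ points on each side. Hence Lemma \ref{spec} shows that
$$
\Phi=\phi(X)\,Z^v\,g(X,Z)^d,\qquad\phi\in\Q(X),\quad g\in\Q(X)[Z].
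$$
Setting $Z=q^e$ and using \eqref{back}, we see that $\phi$ is the product of a constant, a monomial and a $d$th power in $\Q(X)$. By unique factorization, $\Phi$ is a near power in $\Q[X^{\pm1},Z^{\pm1}]$. Since $\mathbf m\in\mathbf b'+\Lambda+\Z\mathbf a$, the list $\mathbf a_1,\dots,\mathbf a_r,\mathbf a$ is admissible. This contradicts the maximality of $r$ and proves \eqref{bounds}.

Finally, suppose that $G$ is not a monomial. Replace the $X_j$ by powers of one variable, chosen to keep the monomials of $G$ distinct. Then \eqref{ident} gives a nonzero Laurent polynomial with at most $k$ terms and a nonzero root of multiplicity at least $d$. By the nonvanishing of Vandermonde determinants, such a multiplicity is at most $k-1$ (Haj\'os's lemma). This completes the proof of Theorem \ref{main}.

\subsection{Listing the solutions}\label{listing}
Suppose that $q$, $d$ and the $c_i$ are given. Only finitely many choices of $(a_{ij})$ and $(b_i)$ satisfy the inequalities in \eqref{bounds}. We keep those for which $F_{\mathbf b}$ is a near power, say $\gamma X_1^{v_1}\cdots X_r^{v_r}G^d$. For each of these we keep the classes of $(e_1,\dots,e_r)$ modulo $d$ for which $\gamma q^{\sum v_je_j}/c_0$ is a $d$th power in $\Q$. This yields finitely many cosets of sublattices of $\Z^k$. When the right-hand side of \eqref{eq} is nonzero, the equation is soluble in $y\in\Q$ precisely when $\mathbf m$ lies in one of them.

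\section{Proofs of Theorems \ref{digits} and \ref{four}}

From now on we apply Theorem \ref{main} with $c_0=1$ and $H=q$. Then
$$
|b_i|\le B_0,\qquad\text{where }B_0=B_0(k)=2A^5+\lceil\log_2\kappa\rceil
$$
does not depend on $q$. Let $F$ be the left-hand side of \eqref{ident}. If the $c_i$ are positive, no cancellation occurs in $F$. In that case,
\begin{equation}\label{mono}
\text{if $G$ is a monomial, then }|m_i-m_{i'}|=|b_i-b_{i'}|\le2B_0\text{ for all }i,i'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{digits}]
Part (ii) follows from \eqref{mono}, since $d\ge k$ forces $G$ to be a monomial. Part (iii) follows from (ii) when $d\ge k$, and from \S\ref{listing} for each $d<k$ and each choice of digits.

For (i), use \eqref{ident} to choose $w\in\Z$ so that $G^*=q^wG$ satisfies
$$
(G^*)^d=q^tX_1^{-v_1}\cdots X_r^{-v_r}F\qquad\text{with }B_0\le t<B_0+d .
$$
The right-hand side has integer coefficients, so $G^*$ does too, by Gauss's lemma. On the torus $|X_1|=\dots=|X_r|=1$ we have
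$$
|G^*|\le(kq^{2B_0+d})^{1/d}<q^{B_0+k+1},
$$
and the same bound holds for the coefficients of $G^*$. The exponents of each $X_j$ in $G^*$ lie in an interval of length $2A/d\le A$. Hence $y=q^{-w}G^*(q^{e_1},\dots,q^{e_r})$ is a sum of at most $(A+1)^k(B_0+k+1)$ terms $cq^m$, with $|c|<q$ and $m\in\Z$. The terms with $m<0$ have absolute value less than $1$ and their sum is an integer. We may therefore replace them by at most as many terms $\pm1$.
\end{proof}

\begin{lemma}\label{binom}
If $G$ is a nonzero Laurent polynomial over $\Q$ and $G^2$ has at most four terms, all with positive coefficients, then $G$ has at most two terms.
\end{lemma}

\begin{proof}
As before, we may pass to one variable $x$. If $G$ has at least three terms, we may normalize so that
$$
G=1+\alpha x^a+\dots+\beta x^{n-b}+\gamma x^n,\qquad0<a\le n-b<n,
$$
where the two lowest and the two highest terms are shown; the middle two may be the same term. Then $G^2$ contains the four terms $1$, $2\alpha x^a$, $2\beta\gamma x^{2n-b}$ and $\gamma^2x^{2n}$, and hence no others. So $G\equiv(1+2\alpha x^a)^{1/2}$ modulo $x^{n+1}$, with $\alpha>0$. The nonconstant terms of this binomial series alternate in sign. Thus $\beta\gamma<0$, a contradiction.
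\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $y\in B_k(q)$ with $k\in\{3,4\}$, and apply Theorem \ref{main} to the base-$q$ expansion of $y^2$. As $q\nmid y$, the lowest nonzero digit is in position $0$ or $1$. If $G$ is a monomial, \eqref{mono} gives $y<q^{B_0+1}$, as required.

Otherwise $G$ has two terms, by Lemma \ref{binom}. Their values at $X_j=q^{e_j}$ give a decomposition $y=\alpha+\beta$. The $k$ terms $c_iq^{m_i}$ fall into three nonempty groups, with sums $\alpha^2$, $2\alpha\beta$ and $\beta^2$. In particular, $\alpha$ and $\beta$ are positive integers. We show that $N_q(y)<k$, which is a contradiction.

By symmetry, we may assume that $\alpha^2=cq^m$ is a single term. Then $N_q(\alpha)=1$. If $\beta^2$ is also a single term, then $N_q(y)\le2$. If not, then $k=4$, and
$$
2\alpha\beta=c'q^{m'},\qquad\beta^2=q^j(C+Nq^n),
$$
with nonzero digits $c',C,N$ and $n\ge1$. It follows that, for some integer $i$,
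$$
4c\,(C+Nq^n)=c'^2q^i .
$$
Suppose that $n\ge3$. Since $c'<q$, we have $i\ge n-1\ge2$. So $q^2\mid4cC$, and hence $4c>q$. Comparing sizes again gives $i\ge n\ge3$, so that $q^3\mid4cC$. This is impossible, as $4(q-1)^2<q^3$. Thus $n\le2$, and $\beta$ is the product of a power of $q$ and an integer less than $q^2$. We conclude that $N_q(y)\le3$.
\end{proof}

\section{Three digits : proof of Theorem \ref{three}}

Write $A_0=C$, $A_1=Mq^m$ and $A_2=Nq^n$, and suppose that $\Delta=A_1^2-4A_0A_2\ne0$. We first bound $n$ absolutely. If the $G$ of Theorem \ref{main} is a monomial, then $n\le2B_0(3)$. If not, Lemma \ref{binom} shows that the square of one $A_i$ is four times the product of the other two. This can only be $A_2^2=4A_0A_1$, which gives $q^{2n}<4q^{m+2}$ and so $n=2$.

It therefore suffices to treat large $q$. Put $L=\log q$. All the numbers to which we apply Theorem \ref{abc} have degree at most $4$ and height $O(L)$. So we may take $\varepsilon=0$ in \eqref{abcineq} at the cost of an effective error $o(L)$.

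\subsection{Bounding $|n-2m|$}
Let $P\in\{A_0,A_2\}$ and $\delta=\gcd(Y^2,P)$. Theorem \ref{abc} with $K=\Q$ and $\xi=Y^2/P$ gives
$$
\log Y\le\log\delta+\log\rad\left(\frac P\delta\right)+\log\rad\left(\frac{Y^2-P}\delta\right)+o(L).
$$
The left-hand side exceeds $\frac12(\log N+nL)$. For $P=A_2$ the right-hand side is at most $\log N+(m+2)L+o(L)$, whence $n\le2m+5$. For $P=A_0$ it is at most
$$
\log C+L+\log(M+Nq^{n-m})+o(L)\le\log N+(n-m+2)L+o(L),
$$
whence $2m\le n+5$.

\subsection{Bounding $\min\{m,n-m\}$}
Let $\{P,P'\}=\{A_0,A_2\}$ and $K=\Q(\sqrt{A_0},\sqrt{A_2})$. Put
$$
\phi_\pm=\frac{Y\pm\sqrt{P'}}{\sqrt P},\qquad\xi_\pm=\frac{1+\phi_\pm}2,\qquad\eta_\pm=\bigl(Y\pm\sqrt{P'}\bigr)^2-P .
$$
Using \eqref{eq3}, one checks that
$$
4P\xi_\pm(\xi_\pm-1)=\eta_\pm,\qquad\eta_+\eta_-=\Delta,
$$
$$
\phi_+-\phi_-=2\sqrt{P'/P},\qquad\phi_+\phi_-=1+A_1/P .
$$
In particular $\xi_\pm\ne0,1$, and
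$$
h(\xi_+)+h(\xi_-)\ge h(1:\phi_+-\phi_-:\phi_+\phi_-)-O(1)\ge\tfrac12h(P^2:A_0A_2:A_1^2)-O(1).
$$

Apply \eqref{abcineq} to $\xi_+$ and to $\xi_-$, divide by $[K:\Q]$, and add. Odd primes have ramification index at most $2$ in $K$. So, in each application, the primes dividing $2Pq$ contribute at most $\log\rad(Pq)+O(1)$ to the discriminant and the sum together. Any other ramified prime divides the digit belonging to $P'$, so these primes contribute at most $L/2$ to the discriminant. Any other prime ideal in the sum divides the algebraic integer $\eta_\pm$. Over both applications, these ideals contribute at most $\log\Delta^*$, where $\Delta^*$ is the largest divisor of $|\Delta|$ prime to $Pq$. With $g=\gcd(P^2,A_0A_2,A_1^2)$ and $V=\max\{A_0A_2,A_1^2\}$, we conclude that
\begin{equation}\label{quartic}
\tfrac12\log\frac{\max\{P^2,V\}}g\le2\log\rad(Pq)+L+\log\Delta^*+o(L).
\end{equation}

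If $n\ge2m$, take $P=A_2$. Then $g\ge q^{2m}$, $\rad(Pq)\le Nq$ and $\Delta^*\le4q^{n+2}/g$. So \eqref{quartic} gives
$$
mL\le\tfrac12\log g\le\log N+5L+o(L),
$$
and $m\le6$.

If $n\le2m$, take $P=A_0$. Write $g=g_1g_2$, where $g_2$ is the largest divisor of $g$ prime to $q$. Since $g\mid C^2$, we have $\rad(Cq)\le Cq/\sqrt{g_1}$ and $\Delta^*\le4V/(q^ng_2)$. So \eqref{quartic} gives
$$
nL\le2\log C+3L+\tfrac12\log V+o(L).
$$
As $V\le q^{2m+2}$, we obtain $n-m\le6$.

In either case $n\le17$, so that $Y<q^9$. If instead $\Delta=0$, then $Y=\sqrt{A_0}+\sqrt{A_2}$. Both summands are then integers, and $N_q(Y)\le2$. Finally, when $q$ is squarefree, $q\nmid Y$ implies $q\nmid Y^2$, so each element of $B_3(q)$ gives a solution of \eqref{eq3}. This completes the proof.

\section{Digits zero and one : proof of Theorem \ref{ones}}

We first rule out polynomial identities.

\begin{lemma}\label{frob}
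Let $p$ be prime. Suppose that $\psi\in\Z[X^{\pm1}][Z]$, where $X$ is a single variable, has all coefficients in $\{0,1\}$ and $\psi(X,0)\ne0$. If $\psi=\phi g^p$ with $\phi\in\Q(X)$ and $g\in\Q(X)[Z]$, then $\psi$ does not involve $Z$.
\end{lemma}

\begin{proof}
By Gauss's lemma, we may take $\phi\in\Z[X^{\pm1}]$ and $g\in\Z[X^{\pm1}][Z]$. Then $\psi\equiv\phi(X)g(X^p,Z^p)\pmod p$. Since its coefficients are $0$ or $1$, $\psi$ is a polynomial in $Z^p$. For a $p$th root of unity $\zeta$, it follows that $g(X,\zeta Z)^p=g(X,Z)^p$. Comparing values at $Z=0$ gives $g(X,\zeta Z)=g(X,Z)$. So $g$ is also a polynomial in $Z^p$, and we may replace $Z^p$ by $Z$ and repeat the argument. The degree of $\psi$ in $Z$ is thus divisible by every power of $p$.
\end{proof}

Suppose now that $y^p=\sum_{i=1}^kq^{m_i}$, with $p$ prime and $0=m_1<\dots<m_k$. Apply Theorem \ref{main}.

If $G$ is not a monomial, then $p<k$. The integers $n_i=\sum_ja_{ij}(2A+1)^{j-1}$ are not all equal, and the pairs $(b_i,n_i)$ are distinct. Put
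$$
\psi(X,Z)=\sum_iX^{b_i}Z^{\,n_i-\min_ln_l}.
$$
By Lemma \ref{frob}, $\psi$ is not a near power over $\Q(X)$, while $\psi(q,Z)$ is one over $\Q$. So $q$ is a root of the nonzero $\Theta$ given by Lemma \ref{spec}. The pair $(\psi,p)$ belongs to a finite list depending only on $k$, and hence $q$ is effectively bounded.

If $G$ is a monomial, then \eqref{mono} shows that $f=\sum_iZ^{m_i}$ belongs to a finite list, and $f(q)=y^p$. Since $f$ is monic, $f(0)=1$ and $f(1)>0$, its only possible rational root is $-1$. As $k\ge3$, it is not a power of $1+Z$, and so it has at least two distinct roots. We use two theorems on the equation $f(q)=y^p$ in integers with $|y|>1$.
\begin{itemize}
\item If $f$ has at least two distinct roots, then $p$ is effectively bounded in terms of $f$ (Schinzel and Tijdeman \cite{ST}).
\item Let $\nu$ be the number of roots of $f$ whose multiplicity is prime to $p$. Unless $\nu\le1$ or $\nu=p=2$, the integer $q$ is effectively bounded in terms of $f$ and $p$ (Brindza \cite{Br}).
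\end{itemize}
It remains to treat the two exceptions. Write $f=f_1g^p$, with $f_1,g\in\Z[Z]$ monic and $f_1$ free of $p$th powers.

If $\nu=p=2$, then $f_1=Z^2+aZ+1$ with $a^2\ne4$, and $f_1(q)$ is a square. From $(2q+a)^2-4f_1(q)=a^2-4$ we get $|2q+a|\le|a^2-4|$, which bounds $q$.

If $\nu\le1$, then $f_1=(1+Z)^j$ with $0\le j<p$, and $f\equiv(1+Z)^jg(Z^p)\pmod p$. The coefficient of $Z$ shows that $j\le1$. Since $f$ has coefficients $0$ and $1$, the congruence then shows that the same is true of $f/(1+Z)^j=g^p$. By Lemma \ref{frob}, $g$ is constant. So $f$ has at most two terms, contrary to $k\ge3$. This completes the proof.

\section{Concluding remarks}

Our constants are effective, but we do not expect them to be small enough for computation. In particular, we have not proved the conjecture that $13^2$, $15^2$, $47^2$ and $111^2$ are the only odd squares with four nonzero binary digits. We have only reduced it to a finite check. Likewise, Theorem \ref{three} reaches $j\ge10$, where Bennett and Scheerer suggest $j\ge5$.

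The only inexplicit quantity in Theorem \ref{main} is $\kappa$, which comes from the constant $c(D,1/4)$ of Theorem \ref{abc} with $D=2\cdot100^k$. Any explicit bound for this constant in terms of $D$ would make $J(k)$ explicit. It would thus give an explicit lower bound for $N_q(y^d)$ in terms of $W_q(y)$, valid in every base.

\end{document}
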